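\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\pE}{\tilde{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sT}{\mathsf T}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

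\title{Certifiable Near-Optimality at the Refutation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-ary constraint satisfaction problems (CSPs) on $n$ variables whose hypergraph is random and whose predicates are chosen by an adversary who sees the hypergraph. Anderson, Manohar and Xu showed that with $O(\eps^{-4}\ell(n/\ell)^{k/2}\log n)$ constraints, one can find an assignment and certify that it is $\eps$-optimal in time $n^{O(\ell+1/\eps^2)}$.

We show that $O(\eps^{-2}\ell(n/\ell)^{k/2})$ constraints suffice, for every $\ell$ and $\eps$. This is the threshold of the best known algorithms for refuting fully random $k$-XOR. Our algorithm is deterministic and runs in time $(en/\ell)^{O(\ell)}+2^{O(1/\eps^2)}$, up to a polynomial factor. The exponent $2$ in the last term is optimal under a weak form of the exponential time hypothesis.

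We also show that the two problems are equivalent. \emph{Any} algorithm that refutes random $k$-XOR to accuracy $\eps$ can be used as a black box to find certifiably $O(\eps\log(1/\eps))$-optimal solutions in the adversarial model, with only a constant factor more constraints.
\end{abstract}

\tableofcontents

\section{Introduction}

Random CSPs give one of the clearest examples of a trade-off between data and computation. For $1\le \ell\le n$, let
\[ m_{k,\ell}:=\ell\,(n/\ell)^{k/2}. \]
Given somewhat more than $m_{k,\ell}$ constraints and time $n^{O(\ell)}$, one can refute a uniformly random $k$-CSP \cite{AOW15,RRS17,GKM22,HKM23}, and one can solve a planted one \cite{FPV15,BHLM25}. Sum-of-Squares lower bounds match this trade-off up to logarithmic factors \cite{KMOW17}. Schmidhuber and Hastings \cite{SH26} recently removed the logarithmic losses from the algorithms. In a wide range of parameters, they refute random $k$-XOR to accuracy $\eps$ with $O(m_{k,\ell}/\eps^2)$ constraints.

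\paragraph{One task for refutation and search.}
Anderson, Manohar and Xu \cite{AMX26} proposed a task that contains both problems, and studied it in a model that contains both input distributions. We state their definitions for general alphabets and predicates.

\begin{definition}[CSPs and certifiable near-optimality]
An instance $\Psi$ over the alphabet $[q]$ consists of a hypergraph $\cH=(C_1,\dots,C_m)$, with $C_i\in[n]^k$, and predicates $P_i\colon[q]^k\to\{0,1\}$. For $x\in[q]^n$, put $\Psi(x)=\frac1m\sum_iP_i(x|_{C_i})$, and put $\val(\Psi)=\max_x\Psi(x)$. An algorithm finds a \emph{certifiably $\eps$-optimal} solution if it outputs an assignment $\hat x$ and a certified bound $\alpha\ge\val(\Psi)$ with $\Psi(\hat x)\ge\alpha-\eps$.
\end{definition}

\begin{model}[Random hypergraph, adversarial predicates]\label{model}
The scopes $C_1,\dots,C_m$ are independent and uniform in $[n]^k$. An adversary then sees $\cH$ and picks $P_1,\dots,P_m$.
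\end{model}

The model of \cite{AMX26} is the case in which $q=2$ and each $P_i$ is one fixed predicate applied to adversarial literals.

\paragraph{Reaching the refutation threshold.}
Our main result is that the adversary costs only a constant factor in the number of constraints.

\begin{mtheorem}\label{thm:main}
Fix $k,q\ge2$. There are a constant $K$ and a deterministic algorithm with the following properties. Given $\Psi$, an integer $1\le\ell\le n$ and $\eps\in(0,1)$, it runs in time
\[ \Big((en/\ell)^{O(\ell)}+2^{O(1/\eps^2)}\Big)\cdot\poly(n,m) \]
and returns a number $\alpha$ and an assignment $\hat x$.
\begin{enumerate}
\item[(1)] The bound $\val(\Psi)\le\alpha$ holds on every input.
\item[(2)] Let $m\ge Km_{k,\ell}/\eps^2$. With probability at least $1-e^{-n}$ over $\cH$, every instance $\Psi$ on $\cH$ has $\Psi(\hat x)\ge\alpha-\eps$.
\item[(3)] On the same event, if $\Psi$ is obtained from an instance on $\cH$ by replacing any $\delta m$ constraints, scopes included, then $\Psi(\hat x)\ge\alpha-\delta-\eps$.
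\end{enumerate}
\end{mtheorem}

The table compares this with earlier work, omitting constant factors in the number of constraints and polynomial factors in the time. For \cite{AMX26} we quote the formal statement, Corollary~4.2, which has a factor $\log n$ that is absent from their introductory Theorem~1.

\begin{center}
\begin{tabular}{llll}
\toprule
 & Constraints & Time & Levels\\
\midrule
d'Orsi--Trevisan \cite{dOT23} & $n^{k/2}/\eps^2$ & $n^{O(1/\eps^2)}$ & $\ell=1$\\
Anderson--Manohar--Xu \cite{AMX26} & $m_{k,\ell}\log n/\eps^4$ & $n^{O(\ell+1/\eps^2)}$ & $\ell=O_\eps(n/\log n)$\\
Theorem~\ref{thm:main} & $m_{k,\ell}/\eps^2$ & $(en/\ell)^{O(\ell)}+2^{O(1/\eps^2)}$ & all $\ell$\\
\bottomrule
\end{tabular}
\end{center}

For example, with $n^{k/2}\log n$ constraints we get error $O(1/\sqrt{\log n})$ in polynomial time, whereas both earlier algorithms need superpolynomial time for any vanishing error. Item (3) improves the loss $2\delta$ in the strong contamination model of \cite{AMX26} to $\delta$, and the algorithm does not need to know $\delta$.

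Both earlier algorithms use global correlation rounding \cite{BRS11}. In \cite{AMX26}, a Cauchy--Schwarz step removes the adversarial signs and turns an expansion parameter $\lambda$ into an error $\sqrt\lambda$, which is the source of $\eps^{-4}$. A sharper refutation bound would not affect this loss. We remove the signs with the Rademacher contraction principle, which loses only a constant. By duality, the instance is then certifiably close to a \emph{dense} instance, which we compute and solve.

Dense models obtained by duality are a standard tool \cite{RTTV08}, and were used for sparse CSPs in \cite{CCF10}. Contraction has been applied to semirandom planted clique \cite{GW25} and to random submatrices \cite{BK26,NV26}, where \cite{NV26} also uses it to build a dense model.

The argument needs a refutation bound for random signs. The bound of \cite{SH26} assumes $\ell\log n\le n^{1-\Omega(1)}$ and, for odd $k$, $\ell/n=O(\eps^{12})$. We give a short proof without these restrictions (Theorem~\ref{thm:refute}).

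\paragraph{A reduction to refutation.}
It is noted in \cite{AMX26} that refutation and search have matching thresholds although no reduction between them is known. Our second result gives one. A \emph{$k$-XOR instance} is a list $Z$ of signed edges $(C_t,\sigma_t)\in[n]^k\times\{\pm1\}$. If it has length $m_0$, we write $f_Z(x)=\frac1{m_0}\sum_t\sigma_t\prod_{v\in C_t}x_v$.

\begin{definition}[Refuter]
An \emph{$(n,m_0,\eps)$-refuter} is an algorithm, possibly randomized, that accepts a uniformly random $Z$ of length $m_0$ with probability at least $1/2$, and never accepts $Z$ unless $|f_Z(x)|\le\eps$ for all $x\in\{\pm1\}^n$.
\end{definition}

\begin{mtheorem}\label{thm:blackbox}
Fix $k,q\ge2$. There is a constant $K$ with the following property. Let $\eps\le1/2$ and $m_0\ge n/\eps^2$, and suppose that there is a $(kn,m_0,\eps)$-refuter running in time $\sT$. Then there is a randomized algorithm, running in time $(\sT+2^{O(1/\eps^2)})\poly(n,m)$, that returns $\alpha$ and $\hat x$ as follows.
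\begin{enumerate}
\item[(1)] The bound $\val(\Psi)\le\alpha$ holds for every input and every outcome of the coins.
\item[(2)] Let $m\ge Km_0$. With probability at least $1-e^{-n}$ over $\cH$, every instance $\Psi$ on $\cH$ has $\Psi(\hat x)\ge\alpha-O(\eps\log(1/\eps))$ with probability at least $1-e^{-n}$ over the coins.
\end{enumerate}
\end{mtheorem}

The converse is immediate. When $m\ge n/\eps^2$, a random $k$-XOR instance and its negation both have value $1/2+O(\eps)$ with high probability. So an algorithm for certifiable $\eps$-optimality in Model~\ref{model} is an $(n,m,O(\eps))$-refuter. For constant accuracy the two problems are therefore equivalent, and any progress on refuting random $k$-XOR carries over to Model~\ref{model}.

The closest earlier reductions are from learning to refutation \cite{Vad17,KL18} and from search to decision for planted $k$-XOR \cite{BSV19,BRT25}. They treat independent samples and lose polynomial factors in the number of samples. Our reduction pads the input with extra edges that steer the refuter towards acceptance. The steering is in the spirit of random playouts \cite{RSS12} and computational concentration of measure \cite{EMM20}.

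\paragraph{The dependence on the accuracy.}
The second term in our running time cannot be improved much, even without certificates and even with very many constraints.

\begin{mtheorem}\label{thm:hard}
Fix $k\ge2$ and $\gamma>0$. Suppose that an algorithm running in time $2^{\eps^{-2+\gamma}}\poly(n)$ finds, with probability $2/3$, an $\eps$-optimal assignment for $k$-XOR in Model~\ref{model} with $m=n^{k+1}$. Then 3-SAT on formulas of size $s$ has a randomized $2^{s^{1-\Omega(1)}}$-time algorithm.
\end{mtheorem}

The conclusion contradicts a weak form of the exponential time hypothesis; see \cite{BDF26} for such hypotheses in hardness of approximation.

We leave two gaps. First, we prove no lower bound on the number of constraints. The threshold in Theorem~\ref{thm:main} is optimal provided that it is optimal for refuting random $k$-XOR, as the lower bounds of \cite{KMOW17,SH26} suggest. Second, we do not know whether the factor $\log(1/\eps)$ in Theorem~\ref{thm:blackbox} is needed. It is not needed for refuters that are convex relaxations (Theorem~\ref{thm:convex}).

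\medskip
Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:convex} proves Theorem~\ref{thm:main}, using the refutation bound of Section~\ref{sec:refute}. Sections~\ref{sec:blackbox} and~\ref{sec:hard} prove Theorems~\ref{thm:blackbox} and~\ref{thm:hard}.

\section{Preliminaries}\label{sec:prelim}

Implied constants depend only on $k$ and $q$ unless we say otherwise. Note that $m_{k,\ell}\ge n$.

\subsection{Tensors and instances}

A \emph{tensor} is a function $T\colon[n]^k\to\R$. We write $\ip{T,M}=\sum_CT(C)M(C)$ and $\norm T_1=\sum_C|T(C)|$, and $e_C$ is the indicator of $C$. A tensor $D$ is \emph{$B$-dense} if $|D(C)|\le B/n^k$ for all $C$. For $w\in\R^m$, define
\[ T_w=\frac1m\sum_{i=1}^mw_ie_{C_i},\qquad\text{and let}\qquad \norm T_\square=\max_{x^1,\dots,x^k\in[-1,1]^n}|\ip{T,x^1\otimes\dots\otimes x^k}|. \]
We write $\sigma$ for a uniform element of $\{\pm1\}^m$ that is independent of $\cH$.

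For $a\in[q]^k$, let $w^a=(P_i(a))_{i\le m}$ and $Y^a_x(C)=\mathbf 1[x|_C=a]$. Then $Y^a_x$ is a tensor product of vectors in $\{0,1\}^n$, and $\Psi(x)=\sum_a\ip{T_{w^a},Y^a_x}$. For tensors $D=(D^a)_a$, put $F_D(x)=\sum_a\ip{D^a,Y^a_x}$. For every $x$,
\begin{equation}\label{eq:transfer}
|\Psi(x)-F_D(x)|\le\sum_a\norm{T_{w^a}-D^a}_\square .
\end{equation}

\subsection{Relaxations and Sum-of-Squares}

A \emph{relaxation} is a compact convex set $\cK=-\cK$ of tensors with entries in $[-1,1]$ that contains all tensor products of sign vectors. We put $\norm T_\cK=\max_{M\in\cK}\ip{T,M}$, so that $\norm T_\square\le\norm T_\cK\le\norm T_1$.

A degree-$2t$ \emph{pseudo-expectation} is a linear functional $\pE$ on polynomials of degree at most $2t$, taken modulo the relations $x_v^2=1$, with $\pE1=1$ and $\pE f^2\ge0$ whenever $\deg f\le t$. Let $\cK_\ell$ consist of the tensors $M(C)=\pE[x^1_{c_1}\cdots x^k_{c_k}]$, where $\pE$ has degree $4k\ell$ in the $kn$ variables $x^j_v$. This is a relaxation. By semidefinite programming, linear functions can be maximized over $\cK_\ell$ to inverse-polynomial accuracy in time $(en/\ell)^{O(\ell)}\poly(n,m)$.

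\subsection{Probabilistic tools}

\begin{fact}[Symmetrization and contraction; see \cite{LT91}]\label{fact:contraction}
For every bounded set $\cK$ of tensors,
\[ \E_\cH\sup_{M\in\cK}\Big|\frac1m\sum_i|M(C_i)|-\E_{C\sim[n]^k}|M(C)|\Big|\le4\,\E_{\cH,\sigma}\sup_{M\in\cK}|\ip{T_\sigma,M}|. \]
\end{fact}

\begin{fact}[Donsker--Varadhan]\label{fact:dv}
For probability measures $P,Q$ and a bounded function $X$, we have $\E_PX\le\mathrm{KL}(P\|Q)+\ln\E_Qe^X$.
\end{fact}

\section{Certifiable Near-Optimality from Convex Refutation}\label{sec:convex}

In this section we show that a relaxation handles adversarial predicates as well as it handles random signs.

\begin{theorem}\label{thm:convex}
Let $\cK$ be a relaxation over which linear functions can be maximized to inverse-polynomial accuracy in time $\sT$, and let $\rho=\E\norm{T_\sigma}_\cK$. For $n^{-1/2}\le\eps<1$, Algorithm~\ref{alg:main} runs in time $(\sT+2^{O(1/\eps^2)})\poly(n,m)$ and always returns $\alpha\ge\val(\Psi)$. With probability at least $1-e^{-n}$ over $\cH$, the following holds for all $\delta\ge0$. If $\Psi$ is obtained from an instance on $\cH$ by replacing at most $\delta m$ constraints, then
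\[ \Psi(\hat x)\ge\alpha-\delta-O\big(\rho+\sqrt{n/m}+\eps\big). \]
\end{theorem}

Theorem~\ref{thm:refute} below gives $\rho=O(\sqrt{m_{k,\ell}/m})$ for $\cK=\cK_\ell$. Theorem~\ref{thm:main} follows by running the algorithm with accuracy $c\eps$, for a small constant $c$. If $c\eps<n^{-1/2}$, we instead try all $q^n\le2^{O(1/\eps^2)}$ assignments.

\begin{mdframed}[nobreak=true]
\begin{algorithm}[Finding and solving a dense model]\label{alg:main}\mbox{}
\begin{description}
\item[Input:] An instance $\Psi$ and an accuracy $\eps$.
\item[Operations:]\mbox{}
\begin{enumerate}
\item Over $z\in[0,1]^m$ and $1$-dense tensors $D=(D^a)_a$, minimize to within $\eps$
\[ g(z,D)=\frac1m\sum_i(1-z_i)+2\sum_a\norm{T_{z\odot w^a}-D^a}_\cK, \]
where $\odot$ is the entrywise product.
\item Compute an upper bound $\gamma$ on $\sum_a\norm{T_{z\odot w^a}-D^a}_\cK$ that is accurate to within $\eps$.
\item Apply Lemma~\ref{lem:dense} to $D$, with $\eta=\eps$, to get $\beta$ and $\hat x$.
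\end{enumerate}
\item[Output:] $\hat x$ and $\alpha=\beta+\gamma+\frac1m\sum_i(1-z_i)$.
\end{description}
\end{algorithm}
\end{mdframed}

\paragraph{Dense models exist.}
A single event for the hypergraph covers all choices of the adversary.

\begin{lemma}\label{lem:model}
With probability at least $1-e^{-n}$ over $\cH$, for every $w\in[-1,1]^m$ there is a $1$-dense $D$ with $\norm{T_w-D}_\cK\le4\rho+\sqrt{n/m}$.
\end{lemma}

\begin{proof}
Let $\disc(\cH)=\max_{M\in\cK}\big(\frac1m\sum_i|M(C_i)|-\E_C|M(C)|\big)$. The maximum of $\ip{D,M}$ over $1$-dense $D$ is $\E_C|M(C)|$. So the minimax theorem gives
\[ \min_D\max_{M\in\cK}\ip{T_w-D,M}=\max_{M\in\cK}\big(\ip{T_w,M}-\E_C|M(C)|\big)\le\disc(\cH). \]
By Fact~\ref{fact:contraction}, $\E\,\disc(\cH)\le4\rho$. Changing one scope changes $\disc(\cH)$ by at most $1/m$. By McDiarmid's inequality, $\disc(\cH)\le4\rho+\sqrt{n/m}$ with probability at least $1-e^{-2n}$.
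\end{proof}

\paragraph{Solving dense instances.}
Randomized algorithms with running time $2^{O(1/\eta^2)}\poly(n)$ are known for dense CSPs \cite{MS08,Yar14}. We need a bound that is always valid, so we give a deterministic version of the exhaustive sampling method of \cite{AKK99}.

\begin{lemma}\label{lem:dense}
Given $B$-dense tensors $D=(D^a)_a$ and $\eta\in(0,1)$, one can deterministically find $\beta$ and $\hat x$ with $\max_xF_D(x)\le\beta\le F_D(\hat x)+O(B\eta)$, in time $2^{O(1/\eta^2)}\poly(n)$.
\end{lemma}

\begin{proof}
We may assume that $B=1$, and that $t=\lceil\eta^{-2}\rceil\le n$, since otherwise we can try all assignments. Pad $[n]\times[q]$ with dummy elements to a set $V$ of prime size at most $2qn$, and identify $V$ with a field. Let $\mathcal Y$ be the polytope of vectors $y\in[0,1]^V$ that vanish on the dummies and have $\sum_by(v,b)=1$ for all $v\in[n]$. Each assignment $x$ gives a $0/1$ point $y^x\in\mathcal Y$.

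For $G\colon V^j\to[-1,1]$, define $G[y]\colon V^{j-1}\to[-1,1]$ by $G[y](\cdot)=\E_{v\sim V}G(\cdot,v)y(v)$. Let $G_k((c_1,a_1),\dots,(c_k,a_k))=n^kD^a(C)$, and let $G_k$ vanish on tuples with a dummy. Write $H(y)=G_k[y]\cdots[y]$, with $k$ contractions. Then $F_D(x)=(|V|/n)^kH(y^x)$.

A \emph{sketch} of $G$ is a function $\frac1t\sum_{s=1}^tb_sG(\cdot,u+su')$ with $u,u'\in V$ and $b\in\{0,1\}^t$. There are at most $|V|^22^t$ sketches, and all take values in $[-1,1]$. Fix $y\in\{0,1\}^V$, choose $u,u'$ at random and set $b_s=y(u+su')$. The points $u+su'$ are uniform and pairwise independent, so at each argument this sketch has mean $G[y]$ and variance at most $1/t$. Hence some sketch is within $\eta$ of $G[y]$ in the $L_1$ norm of the uniform probability measure.

A \emph{chain} is a sequence $G_k,G_{k-1},\dots,G_0$ in which each term is a sketch of the previous one. A \emph{witness} for it is a point $y\in\mathcal Y$ with $\norm{G_j[y]-G_{j-1}}_{L_1}\le\eta$ for all $j$. By the previous paragraph, each $y^x$ is a witness for some chain. The map $G\mapsto G[y]$ does not increase $L_1$ norms, so every witness has $|H(y)-G_0|\le k\eta$.

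We enumerate the $2^{O(t)}\poly(n)$ chains and look for witnesses by linear programming. Take a chain with a witness $y$ for which the number $G_0$ is largest, and set $\beta=(|V|/n)^k(G_0+k\eta)$. Then $\beta\ge\max_xF_D(x)$. Now draw each $x_v$ independently from $y(v,\cdot)$. Only an $O(1/n)$ fraction of the tuples repeat a variable, so
\[ \E F_D(x)\ge(|V|/n)^kH(y)-O(1/n)\ge\beta-O(\eta). \]
The method of conditional expectations finds $\hat x$.
\end{proof}

\paragraph{Proof of the main theorem.}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The function $g$ is convex and $\poly(n,m)$-Lipschitz on a box. Optimizing over $\cK$ gives its approximate values and subgradients. So projected subgradient descent carries out step~1 with $\poly(n,m)$ optimizations over $\cK$, and the running time follows.

Let $\Psi_z(x)=\frac1m\sum_iz_iP_i(x|_{C_i})$ and $\bar\delta=\frac1m\sum_i(1-z_i)$. Then $\Psi_z\le\Psi\le\Psi_z+\bar\delta$ pointwise. As in \eqref{eq:transfer}, $|\Psi_z-F_D|\le\gamma$. Therefore $\val(\Psi)\le\beta+\gamma+\bar\delta=\alpha$, and
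\[ \Psi(\hat x)\ge F_D(\hat x)-\gamma\ge\alpha-\bar\delta-2\gamma-O(\eps)\ge\alpha-\min g-O(\eps). \]
To bound $\min g$, let $z$ be the indicator of the constraints that were not replaced. Then each $T_{z\odot w^a}$ is a tensor $T_w$ on the original hypergraph, with $w\in[0,1]^m$. Lemma~\ref{lem:model} gives $\min g\le\delta+2q^k(4\rho+\sqrt{n/m})$.
\end{proof}

\section{Refuting Random $k$-XOR at Every Level and Accuracy}\label{sec:refute}

\begin{theorem}\label{thm:refute}
For all $k\ge2$, $1\le\ell\le n$ and $m\ge1$, we have $\E\norm{T_\sigma}_{\cK_\ell}=O\big(\sqrt{m_{k,\ell}/m}\big)$.
\end{theorem}

We use Kikuchi matrices \cite{WEM19}, with the degree normalization and the deletion of crowded entries from \cite{HKM23}. As in \cite{SH26}, the trace bound charges each step to the normalization and uses the fact that walks seldom revisit a variable. We shorten the count by using complex phases. For odd $k$, we remove the restrictions on the parameters by counting walks according to a graph on their indices.

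Put $N=n/\ell$, $\Lambda=m/m_{k,\ell}$ and $r=\lfloor k/2\rfloor$. We may assume that $\Lambda\ge1$, since the norm is at most $1$. We may also assume that $N\ge e^{12}$. Indeed, for bounded $n$ the bound $\E\norm{T_\sigma}_1\le\sqrt{n^k/m}$ suffices. Otherwise, lowering $\ell$ to $\lfloor e^{-12}n\rfloor$ enlarges $\cK_\ell$ and changes $m_{k,\ell}$ by a constant factor. Let
\[ p=\lfloor(\ell\ln N)/12\rfloor\ge1. \]

\paragraph{States.}
A \emph{state} is a tuple $S=(S^1,\dots,S^{2r})$ of subsets of $[n]$. In a \emph{left} state, the first $r$ sets have size $\ell$ and the others have size $\ell-1$. In a \emph{right} state, the sizes are reversed. Each side has $\cN\le(eN)^{2r\ell}$ states, so $\cN^{1/p}=O(1)$.

A tuple $A\in[n]^{2r}$ is \emph{active} at $S$ if $a_j\in S^j$ whenever $|S^j|=\ell$, and $a_j\notin S^j$ whenever $|S^j|=\ell-1$. Toggling $a_j$ in $S^j$ for every $j$ then gives a state $S\oplus A$ on the other side, at which $A$ is also active. We call $\{S,S\oplus A\}$ a \emph{move} of $A$. Put
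\[ \theta=\Big(\frac\ell n\cdot\frac{n-\ell+1}n\Big)^r\in\big[(2N)^{-r},N^{-r}\big]. \]
At each state, a $\theta$ fraction of the tuples are active. Each tuple is active at a $\theta$ fraction of the states on either side. With $x_S=\prod_j\prod_{v\in S^j}x^j_v$ and $x_A=\prod_jx^j_{a_j}$, we have $x_Sx_{S\oplus A}=x_A$.

\paragraph{Two inequalities.}
Let $Q$ be a complex matrix whose rows $S$ and columns $S'$ are labeled by monomials $x_S,x_{S'}$ of degree at most $2k\ell$. Let $\Gamma$ be a positive weight on rows and columns that sums to $\Sigma$ over the rows and to $\Sigma$ over the columns. Put $\bar Q_{S,S'}=Q_{S,S'}/\sqrt{\Gamma(S)\Gamma(S')}$. The numbers $\pE[x_Sx_{S'}]$ are inner products of unit vectors, so
\begin{equation}\label{eq:gram}
\Big|\sum_{S,S'}Q_{S,S'}\pE[x_Sx_{S'}]\Big|\le\Sigma\,\norm{\bar Q},
\end{equation}
where $\norm{\cdot}$ is the operator norm.

Next, let $\omega_1,\dots,\omega_m$ be independent and uniform on the complex unit circle, and set $\sigma_i=\mathrm{sign}(\mathrm{Re}\,\omega_i)$. Then $\E[\omega_i\mid\sigma]=\frac2\pi\sigma_i$. By Jensen's inequality, replacing $\sigma$ by $\omega$ in the expected supremum of the absolute values of degree-$j$ multilinear forms loses a factor of at most $(\pi/2)^j$.

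\subsection{Even arity: proof of Theorem~\ref{thm:refute} for $k=2r$}\label{sec:even}

Let $d=m\theta=\Theta(\Lambda\ell)$. The matrix $Q$ has rows indexed by left states and columns indexed by right states. Each move of $C_i$ adds $\omega_i$ to the corresponding entry. Let $\Gamma(S)$ be $d$ plus the number of $i$ with $C_i$ active at $S$. Then $\Sigma=2d\cN$, and \eqref{eq:gram} gives $\frac1m|\sum_i\omega_iM(C_i)|\le2\norm{\bar Q}$ for all $M\in\cK_\ell$. It remains to show that $\E\norm{\bar Q}=O(\sqrt{\ell/d})$.

Expand $\mathrm{tr}(\bar Q\bar Q^*)^p$ as a sum over closed walks. A walk has a starting state $S_0$ and indices $i_1,\dots,i_{2p}$, where $C_{i_t}$ is active at $S_{t-1}$ and $S_t=S_{t-1}\oplus C_{i_t}$. Averaging over $\omega$ leaves the \emph{balanced} walks, in which every index is used equally often at odd and at even steps. Step $t$ has weight $1/\Gamma(S_{t-1})$. We increase this weight by counting in $\Gamma(S_{t-1})$ only the indices used before step $t$.

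When an index is first used, it adds a vertex to $S^{r+1}$ if the step is odd, and to $S^1$ if the step is even. Call this vertex, together with the position of that set, its \emph{entry}. An index is \emph{good} if no earlier index has the same entry, and \emph{bad} otherwise. Each step has one of the five types below.

Fix $S_0$ and the sequence of types, and let $b$ be the number of steps of the second type. Reveal $C_i$ when $i$ is first used. The table bounds the expected total weight of all ways to take the next step, given the past. The product of these bounds is then a bound on the expected total weight of the walks.

\begin{center}
\begin{tabular}{cll}
\toprule
 & Type of step & Bound\\
\midrule
1 & first use of a good index & $1$\\
2 & first use of a bad index & $\kappa:=2p/(n-\ell)$\\
3 & reuse of a good index, same parity as its first use & $1$\\
4 & reuse of a good index, opposite parity & $\min(1,\ell/d)$\\
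5 & reuse of a bad index & $\min(1,b/d)$\\
\bottomrule
\end{tabular}
\end{center}

For type 1, the expected number of active new indices is at most $m\theta=d$. For type 2, note also that the entry of an active new index is uniform among $n-\ell+1$ vertices, and there are at most $2p$ earlier entries. The bound $1$ for types 3--5 holds because every active old index is counted in $\Gamma$. A step of type 4 removes the entry of its index from a specified set of size $\ell$. Good indices have distinct entries, so there are at most $\ell$ choices. A step of type 5 has at most $b$ choices.

In a balanced walk, at least half of the uses of each index have type 4 or 5. Since $e^{p/\ell}\le N^{1/12}\le1/\kappa$, the product of the bounds is at most
\begin{equation}\label{eq:five}
\kappa^b\Big(\frac{\ell+b}d\Big)^p\le\big(\kappa e^{p/\ell}\big)^b\Big(\frac\ell d\Big)^p\le\Big(\frac\ell d\Big)^p.
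\end{equation}
Hence $\E\norm{\bar Q}^{2p}\le\cN\,5^{2p}(\ell/d)^p$, as required. \qed

\subsection{Odd arity: proof of Theorem~\ref{thm:refute} for $k=2r+1$}

Write $C_i=(A_i,u_i)$ with $A_i\in[n]^{2r}$, and call $u_i$ the \emph{label} of $i$. We say that $i$ is active when $A_i$ is, and the moves of $i$ are those of $A_i$. Put
\[ \mu=m\theta/n\le\Lambda N^{-1/2},\qquad d=n\mu^2=\Theta(\Lambda^2\ell),\qquad W=\lceil8\Lambda\rceil. \]

\paragraph{Deleting crowded moves.}
A move of $i$ is \emph{allowed} if at each of its two states, at most $W$ indices with label $u_i$ are active. At a given state, the number of such indices other than $i$ is binomial with mean at most $\mu$. It reaches $W$ with probability at most $(e\mu/W)^W\le e^{-8\Lambda}$. Let $\phi_i$ be the fraction of the moves of $i$ that are allowed, and let $J=\{i:\phi_i\ge1/2\}$. By Markov's inequality, $\Pr[i\notin J]\le4e^{-8\Lambda}$. So the indices outside $J$ contribute at most $4e^{-8\Lambda}$ to $\E\norm{T_\sigma}_{\cK_\ell}$.

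\paragraph{Passing to a matrix.}
Let $f_u=\sum_{i\in J:u_i=u}\sigma_ix_{A_i}$. By Cauchy--Schwarz,
\[ \Big(\sum_u\pE[x^k_uf_u]\Big)^2\le n\sum_u\pE f_u^2\le nm+n\sum_{\substack{i\ne j\in J\\u_i=u_j}}\sigma_i\sigma_j\pE[x_{A_i}x_{A_j}]. \]
Let $I\subseteq[m]$ be a uniformly random set. Each ordered pair $(i,j)$ with $i\neq j$ lies in $I\times I^c$ with probability $1/4$. So for fixed $\cH$, the expected supremum of the last sum is at most $\pi^2\,\E_{I,\omega}\Xi$, where
\[ \Xi=\sup_{\pE}\Big|\sum_{\substack{i\in J\cap I,\ j\in J\setminus I\\u_i=u_j}}\omega_i\omega_j\pE[x_{A_i}x_{A_j}]\Big|. \]

The matrix $Q$ now has rows indexed by pairs $(S,S')$ of left states and columns indexed by pairs of right states. A pair is labeled by the monomial $x_Sx_{S'}$. For each term $(i,j)$ of $\Xi$, an allowed move of $i$ in the first coordinate and an allowed move of $j$ in the second add $\omega_i\omega_j/(\phi_i\phi_j)$ to the corresponding entry. Each term thus receives total weight $(\theta\cN)^2$.

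Let $\Pi$ be the number of ordered pairs $i\ne j$ with $u_i=u_j$, so that $\E\Pi\le m^2/n$. Let $\Gamma(S,S')$ be $d$ plus the number of these pairs with $i$ active at $S$ and $j$ active at $S'$. Then $\Sigma=(\theta\cN)^2(m^2/n+\Pi)$, and \eqref{eq:gram} gives $\Xi\le\norm{\bar Q}(m^2/n+\Pi)$. Applying Cauchy--Schwarz over $\cH$,
\[ \E\norm{T_\sigma}_{\cK_\ell}\le4e^{-8\Lambda}+\sqrt{n/m}+\pi\sqrt{2\,\E\norm{\bar Q}}. \]
It remains to show that $\E\norm{\bar Q}=O(1/\Lambda)$ for each fixed $I$.

\paragraph{Counting walks.}
Expand the trace as before. Step $t$ now uses a pair $(i_t,j_t)\in I\times I^c$ and starts from $(S_{t-1},S'_{t-1})$. Only balanced walks survive. We bound the factors $1/(\phi_i\phi_j)$ by $4^{2p}$ in total and drop the requirement that the indices lie in $J$.

The \emph{link graph} of a walk is the multigraph on its indices with an edge $\{i_t,j_t\}$ for each step. All its degrees are at least $2$, and labels are constant on its components. The \emph{current} graph at step $t$ consists of the earlier steps. We keep only two consequences of the definitions of $\Gamma$ and of allowed moves.
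\begin{enumerate}
\item[(a)] $\Gamma(S_{t-1},S'_{t-1})$ is at least $d$ plus the number of previously used pairs $(i,j)$ with $i$ active at $S_{t-1}$ and $j$ active at $S'_{t-1}$.
\item[(b)] At most $W$ indices in the current component of $j_t$ are active at $S'_{t-1}$.
\end{enumerate}
We use the lower bound in (a) in place of $\Gamma$, and we keep (b) as a constraint on the walk. Neither involves the labels, so we can now average over the labels. This gives a factor $1/n$ for each step that joins two current components, where a new index counts as its own component.

Call a component of the final link graph \emph{small} if it has two vertices, and \emph{large} otherwise. Suppose that there are $c$ large components, with $v$ vertices and $s$ edges in total. Then $3c\le v\le s\le2p$. We give each step one of ten types, five for small components and five for large ones, and fix the sequence of types.

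\emph{Small components.} Treat $(i,j)$ as a single index whose entry is that of $i$, and use the five types of Section~\ref{sec:even}. The expected number of active new pairs, with the factor $1/n$, is at most $m^2\theta^2/n=d$. Together with (a), this gives the same five bounds. As in \eqref{eq:five}, these $2p-s$ steps contribute at most
\[ (\ell/d)^{p-s/2}=(O(1)/\Lambda)^{2p-s}. \]

\emph{Large components.} We bound the weight of each step by $1/d$. Every large component contains a cycle, and we \emph{mark} the first step that closes one. At a marked step, let $h_t$ be the rank of $j_t$ in its current component, in increasing order. These ranks sum to at most $v$. So at the cost of an overall factor $2^v$, we may give each marked step an extra factor $2^{-h_t}$. The table bounds the expected number of choices, including the factors $1/n$ and $2^{-h_t}$.

\begin{center}
\begin{tabular}{lll}
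\toprule
Type of step & Number of steps & Bound\\
\midrule
two new indices & $s_0$ & $m^2\theta^2/n=n\mu^2$\\
one new index & $s_1$ & $vm\theta/n=v\mu$\\
old indices in different current components & $s_2$ & $v^2/n$\\
old indices in one current component, marked & $c$ & $v$\\
old indices in one current component, unmarked & $s-v$ & $vW$\\
\bottomrule
\end{tabular}
\end{center}

In the last two rows there are at most $v$ choices for $i_t$. We then use $\sum_{h\ge1}2^{-h}=1$ and (b), respectively. We have $v=2s_0+s_1$ and $c=s_0-s_2$, so the types determine $v$. The first three types make up a spanning forest with $v-c$ edges, which gives the count $s-v$ in the last row. Since $s_1+2s_2=v-2c$, the large components contribute at most
\[ 2^vd^{-s}\,n^c\mu^v\,v^{s-c}W^{s-v}\le\Big(\frac{O(1)}\Lambda\Big)^sN^{c-v/2}\Big(\frac v\ell\Big)^{s-c}. \]
Here $N^{c-v/2}\le N^{-v/6}$ and $(v/\ell)^{s-c}\le e^{2pv/\ell}\le N^{v/6}$. So the contribution is at most $(O(1)/\Lambda)^s$.

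Summing over starting states and types gives $\E\norm{\bar Q}^{2p}\le\cN^2\,40^{2p}(O(1)/\Lambda)^{2p}$, as required. \qed

\section{Certifiable Near-Optimality from Any Refuter}\label{sec:blackbox}

In this section we prove Theorem~\ref{thm:blackbox}. Let $\cR$ be the refuter. We use it to remove at least half of the mass of a weight vector, and then iterate. Throughout, $m\ge Km_0$ for a large constant $K$, and $s$ is a power of two in $[\eps,1]$.

\begin{lemma}\label{lem:round}
There is a randomized algorithm, running in time $\sT\cdot\poly(n,m)$, that maps $s$ and $w\in[-1,1]^m$ to a vector $w'\in[-1,1]^m$, an $O(1)$-dense tensor $D$, and a number $\gamma\ge\norm{T_w-T_{w'}-D}_\square$. With probability at least $1-e^{-n}$ over $\cH$, the following holds for all $s$ and all $w$ with $\norm w_1\le sm$. Except with probability $e^{-n}/(q^km)$ over the coins, $\gamma=O(\eps)$ and $\norm{w'}_1\le sm/2$.
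\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:blackbox}]
For each $a$, start from $w=w^a$ and apply the lemma repeatedly, with $s=1,1/2,\dots$, until $s<\eps$. The last vector $w$ has $\norm{T_w}_\square\le\norm w_1/m\le\eps$. Summing over the rounds gives an $O(\log(1/\eps))$-dense tensor $D^a$ and an upper bound $\gamma_a=O(\eps\log(1/\eps))$ on $\norm{T_{w^a}-D^a}_\square$. We compute $\gamma_a$ from the numbers $\gamma$ and the last $\norm w_1$, so it is valid even when a round fails. Apply Lemma~\ref{lem:dense} with $\eta=\eps$, and output $\hat x$ and $\alpha=\beta+\sum_a\gamma_a$. Both claims follow from \eqref{eq:transfer}.
\end{proof}

The rest of the section proves Lemma~\ref{lem:round}.

\paragraph{Accepted instances are certificates.}
Let $U=[kn]^k\times\{\pm1\}$. Identify $C\in[n]^k$ with the edge $(c_1,n+c_2,\dots,(k-1)n+c_k)$. For $z=(E,\sigma)\in U$, put $\chi(z)=\sigma e_C$ if $E$ is a reordering of such an edge $C$, and $\chi(z)=0$ otherwise. For $Z\in U^{m_0}$, let $T_Z=\frac1{m_0}\sum_t\chi(z_t)$. Then
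\[ \ip{T_Z,x^1\otimes\dots\otimes x^k}=\E_{b\sim\{\pm1\}^k}\big[b_1\cdots b_k\,f_Z(b_1x^1,\dots,b_kx^k)\big]. \]
So $\norm{T_Z}_\square\le\eps$ whenever $\cR$ accepts $Z$.

\paragraph{Steering the refuter.}
Let $\Phi(z_1,\dots,z_t)$ be the probability that $\cR$ accepts a uniformly random completion of $z_1,\dots,z_t$. Set
\[ h=2k^k,\qquad\lambda=\frac1{4h+2},\qquad\eta=\frac s{60h},\qquad\xi=\frac1{100m_0}. \]

\begin{mdframed}[nobreak=true]
\begin{algorithm}[One run]\label{alg:run}\mbox{}
\begin{description}
\item[Input:] $\cH$, $w$ and $s$.
\item[Operations:] Draw $i_1,\dots,i_{m_0}$ from $[m]$ without replacement, and then independent signs $\zeta_t$ with means $w_{i_t}$. For $t=1,\dots,m_0$:
\begin{enumerate}
\item By sampling, estimate $\Phi(z_1,\dots,z_{t-1},z)$ for all $z\in U$, so that all errors are at most $\xi$ except with probability $\xi$. Sort $U$ by these estimates. Let $L_t(\vartheta)$ be the lowest $\lfloor\vartheta|U|\rfloor$ elements. Let $\bar L_t(\vartheta)$ be the set of $C\in[n]^k$ that occur in $L_t(\vartheta)$ with either sign.
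\item With probability $\lambda$, \emph{offer} the index $i_t$. The offer is \emph{refused} if $C_{i_t}\in\bar L_t(\eta)$.
\item If there is an offer and it is not refused, set $z_t=(C_{i_t},\zeta_t)$. Otherwise let $z_t$ be a \emph{filler}, drawn uniformly from the upper half of $U$.
\end{enumerate}
\item[Output:] $Z=(z_1,\dots,z_{m_0})$ and the verdict of $\cR$ on $Z$.
\end{description}
\end{algorithm}
\end{mdframed}

The adversary may encode information about unused edges in the signs, so that many of them land in $\bar L_t(\vartheta)$. We measure this by
\[ X_t=\max_\vartheta\Big(\#\big\{i\notin\{i_1,\dots,i_{t-1}\}:C_i\in\bar L_t(\vartheta)\big\}-2h\vartheta m\Big),\qquad X=\max_tX_t, \]
where $\vartheta$ ranges over the multiples of $1/|U|$ in $[0,1]$. Note that $X_t\ge0$.

\begin{lemma}\label{lem:leak}
With probability at least $1-e^{-n}$ over $\cH$, for all $s$ and all $w\in[-1,1]^m$ with $\norm w_1\le sm$, the run has $\E X\le\eta m/100$.
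\end{lemma}

\begin{proof}
The run depends on $w$ only through the law of the signs $\zeta_t$. Write $\E_0$ for the expectation over a run with $w=0$. In such a run with $\cH$ random, the unused scopes are uniform, mutually independent, and independent of $\bar L_t(\vartheta)$. This set has density at most $h\vartheta$ in $[n]^k$. So the count in $X_t$ has exponential moment at most $\exp((e-1)h\vartheta m)\le e^{2h\vartheta m}$. Hence $\E_\cH\E_0e^X\le m_0(|U|+1)$.

There are at most $m_0$ values of $s$. By Markov's inequality, with probability at least $1-e^{-n}$ over $\cH$, all of them satisfy
\[ \ln\E_0e^X\le n+\ln\big(m_0^2(|U|+1)\big)=O(\eps m_0), \]
where we used $m_0\ge n/\eps^2$.

Fix such an $\cH$ and any $w$. A sign with mean $y$ has relative entropy at most $y^2$ from a uniform sign. So the run has relative entropy at most $\sum_t\E w_{i_t}^2\le sm_0$ from the run with $w=0$. Fact~\ref{fact:dv} gives $\E X=O(sm_0)$, which is at most $\eta m/100$ when $K$ is large.
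\end{proof}

From now on, fix $\cH$ in the event of Lemma~\ref{lem:leak}.

\begin{lemma}\label{lem:accept}
If $\norm w_1\le sm$, then $\cR$ accepts $Z$ with probability at least $1/4$.
\end{lemma}

\begin{proof}
Condition on the first $t-1$ steps and on the estimates of step $t$. Then $i_t$ is uniform among at least $m/2$ unused indices. Suppose that $X_t\le\eta m$. We claim that $\Pr[z_t\in L_t(\vartheta)]\le\vartheta$ for all $\vartheta\in[0,1]$ that are multiples of $1/|U|$.
\begin{itemize}
\item If $\vartheta\le\eta$, the probability is $0$.
\item If $\eta<\vartheta\le1/2$, only offers contribute. The probability is at most $2\lambda(2h\vartheta+\eta)\le\vartheta$.
\item If $\vartheta>1/2$, the fillers alone give the complement probability at least $(1-\lambda)\cdot2(1-\vartheta)\ge1-\vartheta$.
\end{itemize}
Thus $z_t$ stochastically dominates a uniform element of $U$ in the sorted order. The average of $\Phi(z_1,\dots,z_{t-1},z)$ over uniform $z$ is $\Phi(z_1,\dots,z_{t-1})$. So if the estimates are accurate, step $t$ lowers $\Phi$ by at most $2\xi$ in expectation.

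Say that step $t$ \emph{fails} if $X_t>\eta m$ or an estimate is inaccurate. By Lemma~\ref{lem:leak}, some step fails with probability at most $1/100+\xi m_0=2/100$. Consider the process that equals $\Phi(z_1,\dots,z_t)$ before the first failure and $1$ from then on. It starts at a value of at least $1/2$, and its mean drops by at most $2\xi$ per step. Hence $\cR$ accepts with probability at least $1/2-2\xi m_0-2/100>1/4$.
\end{proof}

\paragraph{Averaging the accepted runs.}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Define $u,u'\in\{-1,0,1\}^m$ as follows. Set $u_{i_t}=\zeta_t$ if there is an offer at step $t$, and $u'_{i_t}=\zeta_t$ if that offer is refused. All other entries are $0$. Let $G$ be the contribution of the fillers to $T_Z$, and let $\nu=m/(\lambda m_0)$. Then
\begin{equation}\label{eq:decomp}
T_Z=\lambda\,T_{\nu u}-\lambda\,T_{\nu u'}+G.
\end{equation}
Write $\E^*$ for the expectation conditioned on acceptance. By Lemma~\ref{lem:accept}, $\E^*\le4\E$ on nonnegative variables. We examine the three terms.

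\emph{Offers.} We have $\E[\nu u]=w$ and $\E[\nu|u|]=\mathbf 1$, with absolute values taken entrywise. For $y\in\{\pm1\}^m$, each of $\ip{y,u}$ and $\ip{y,|u|}$ is a sum of $m_0$ terms in $[-1,1]$. Their covariances are nonpositive, since we sample without replacement. So each sum has variance at most $m_0$, and conditioning on acceptance moves its mean by at most $2\sqrt{m_0}$. Taking the worst $y$,
\[ \norm{\E^*[\nu u]-w}_1,\ \norm{\E^*[\nu|u|]-\mathbf 1}_1\le2\nu\sqrt{m_0}=O(\eps m). \]

\emph{Refusals.} Each step has a refused offer with probability at most $2\lambda(2h\eta m+\E X)/m\le5\lambda h\eta$. Hence $\norm{\E^*[\nu u']}_1\le20h\eta m=sm/3$. Since $|u'|\le|u|$, clipping $\E^*[\nu u']$ to $[-1,1]^m$ moves it by $O(\eps m)$ in $\ell_1$.

\emph{Fillers.} At each step, a given element of $U$ appears as a filler with probability at most $2/|U|=(kn)^{-k}$. There are $2\cdot k!$ elements with $\chi(z)=\pm e_C$. So $\E^*G$ is $8$-dense.

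The algorithm makes $\poly(n,m)$ independent runs. Let $\hat T$, $\hat u'$ and $\hat G$ be the averages of $T_Z$, $u'$ and $G$ over the accepted runs, or zero if there are none. Let $w'$ be $\nu\hat u'$ clipped to $[-1,1]^m$, and let $D$ be $-\hat G/\lambda$ clipped to be $(8/\lambda)$-dense. Output $w'$, $D$ and
\[ \gamma=\eps/\lambda+\norm{T_w-T_{w'}-D-\hat T/\lambda}_1. \]
This bound is always valid, because $\norm{\hat T}_\square\le\eps$. By Hoeffding's inequality, enough runs bring the averages within any desired inverse-polynomial distance of their means under $\E^*$, with the stated probability. Then \eqref{eq:decomp} and the three estimates give $\gamma=O(\eps)$ and $\norm{w'}_1\le sm/2$.
\end{proof}

\section{Hardness of Better Accuracy}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by encoding the maximum cut of an $N$-vertex graph at accuracy $1/\sqrt N$. Viewing the graph directly as a dense instance would give only accuracy $1/N$. The gain comes from a random embedding of $\ell_2$ into $\ell_1$, a device also used for the hardness of matrix norms \cite{BGGLT19}.

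\begin{lemma}\label{lem:hard}
Let $G$ be an $N$-vertex graph with maximum degree at most $\Delta$ and maximum cut $\mathrm{mc}(G)$, and let $n$ be a multiple of $kN$. In time $\poly(n,m)$ one can sample a $k$-XOR instance $\Psi$ whose hypergraph is uniformly random, such that with probability $1-o_N(1)$,
\[ \val(\Psi)=\frac12+\frac{\sqrt{2\,\mathrm{mc}(G)/\pi}}{k^k\Delta N}\pm O_{k,\Delta}\Big(\frac1N+\frac1{\sqrt n}+\sqrt{\frac nm}\Big). \]
\end{lemma}

\begin{proof}
Split the variables into $k$ groups of size $n/k$. Assign the variables of group~1 evenly to the vertices of $G$, and write $v(c)$ for the vertex of $c$. Give each variable $j$ of group~2 an independent random orientation of $G$, and let $g_j(v)$ be the outdegree minus the indegree of $v$ in it.

Draw the scopes uniformly. If $c_t$ lies in group $t$ for every $t$, give $C$ a random sign with mean $g_{c_2}(v(c_1))/\Delta$. Otherwise give it a uniform sign. Then $\Psi=\frac12+\frac12f_Z$ for the resulting list $Z$.

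Fix the orientations. By Hoeffding's inequality and a union bound, $|f_Z-\E f_Z|\le2\sqrt{n/m}$ at all assignments, with probability $1-o(1)$. Let $y_v$ be the average of $x$ over the variables assigned to $v$, and let $\bar x^t$ be its average over group $t$. With $j$ uniform in group~2,
\[ \E f_Z(x)=\frac{\E_j[x_j\ip{g_j,y}]}{k^k\Delta N}\prod_{t\ge3}\bar x^t,\qquad\text{so}\qquad\max_x\E f_Z(x)=\frac{\max_{y\in\{\pm1\}^N}\E_j|\ip{g_j,y}|}{k^k\Delta N}. \]

If $y$ cuts $c$ edges, then over the random orientation, $\ip{g_j,y}$ is twice a sum of $c$ independent signs. Its absolute value has mean $2\sqrt{2c/\pi}+O(1)$ and is subgaussian with parameter $O(\sqrt{\Delta N})$. By a union bound over $y$, with probability $1-o(1)$ all the averages $\E_j|\ip{g_j,y}|$ are within $O_{k,\Delta}(N/\sqrt n)$ of their means. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
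Combine Dinur's PCP theorem \cite{Din07} with the linear-size reductions of \cite{PY91}. This gives constants $\Delta$ and $c>0$, and a polynomial-time map from formulas of size $s$ to pairs $(G,\tau)$, where $G$ has $N=s^{1+o(1)}$ vertices and maximum degree at most $\Delta$. If the formula is satisfiable then $\mathrm{mc}(G)\ge\tau$, and otherwise $\mathrm{mc}(G)\le\tau-cN$.

Since $\mathrm{mc}(G)\le\Delta N$, the main term in Lemma~\ref{lem:hard} differs between the two cases by at least $c'/\sqrt N$, for a constant $c'>0$. Take $n$ to be a large constant multiple of $kN$, and take $m=n^{k+1}$. For large $N$, the error term is then below $c'/(8\sqrt N)$. So the value of an $\eps$-optimal assignment with $\eps=c'/(4\sqrt N)$ decides satisfiability. This takes time $2^{O(N^{1-\gamma/2})}\poly(N)$.
\end{proof}

\begin{remark}[Contamination]
The coefficient of $\delta$ in Theorem~\ref{thm:main}(3) cannot be lowered to a constant below $1$ that is independent of $q$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. For each $\gamma>0$ there is a $q$ for which it is NP-hard to distinguish 2-CSPs of value $1$ from those of value at most $\gamma$ \cite{Raz98}. Fix $\delta>0$. Let the $\delta m$ replaced constraints be copies of such an instance, and let all other predicates be zero. The value is then either $\delta$ or at most $\gamma\delta$.
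\end{remark}

\begin{thebibliography}{BGGLT19}\small
\bibitem[AKK99]{AKK99} S. Arora, D. Karger, M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. \emph{JCSS}, 1999.
\bibitem[AMX26]{AMX26} P. Anderson, P. Manohar, J. Xu. Certifiable near-optimality: a simple framework for unifying search and refutation for (semi)random CSPs. arXiv:2609.38367.
\bibitem[AOW15]{AOW15} S. Allen, R. O'Donnell, D. Witmer. How to refute a random CSP. \emph{FOCS}, 2015.
\bibitem[BDF+26]{BDF26} MIT Hardness Group, J. Brunner, E. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650.
\bibitem[BGGLT19]{BGGLT19} V. Bhattiprolu, M. Ghosh, V. Guruswami, E. Lee, M. Tulsiani. Approximability of $p\to q$ matrix norms: generalized Krivine rounding and hypercontractive hardness. \emph{SODA}, 2019.
\bibitem[BHLM25]{BHLM25} A. Basu, J.-T. Hsieh, A. Lin, P. Manohar. Solving random planted CSPs below the $n^{k/2}$ threshold. arXiv:2507.10833.
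\bibitem[BK26]{BK26} I. Bender, R. Krauthgamer. Optimal sample complexity for Max-Cut. arXiv:2611.03205.
\bibitem[BRS11]{BRS11} B. Barak, P. Raghavendra, D. Steurer. Rounding semidefinite programming hierarchies via global correlation. \emph{FOCS}, 2011.
\bibitem[BRT25]{BRT25} A. Bogdanov, A. Rosen, K. Z. Tan. Sample efficient search to decision for $k$LIN. \emph{CRYPTO}, 2025.
\bibitem[BSV19]{BSV19} A. Bogdanov, M. Sabin, P. N. Vasudevan. XOR codes and sparse learning parity with noise. \emph{SODA}, 2019.
\bibitem[CCF10]{CCF10} A. Coja-Oghlan, C. Cooper, A. Frieze. An efficient sparse regularity concept. \emph{SIAM J. Discrete Math.}, 2010.
\bibitem[Din07]{Din07} I. Dinur. The PCP theorem by gap amplification. \emph{JACM}, 2007.
\bibitem[dOT23]{dOT23} T. d'Orsi, L. Trevisan. A Ihara--Bass formula for non-Boolean matrices and strong refutations of random CSPs. \emph{CCC}, 2023. arXiv:2204.10881.
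\bibitem[EMM20]{EMM20} O. Etesami, S. Mahloujifar, M. Mahmoody. Computational concentration of measure: optimal bounds, reductions, and more. \emph{SODA}, 2020.
\bibitem[FPV15]{FPV15} V. Feldman, W. Perkins, S. Vempala. Subsampled power iteration: a unified algorithm for block models and planted CSP's. \emph{NIPS}, 2015.
\bibitem[GKM22]{GKM22} V. Guruswami, P. Kothari, P. Manohar. Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random. \emph{STOC}, 2022.
\bibitem[GW25]{GW25} V. Guruswami, H.-P. Wang. Semirandom planted clique via 1-norm isometry property. arXiv:2506.17916.
\bibitem[HKM23]{HKM23} J.-T. Hsieh, P. Kothari, S. Mohanty. A simple and sharper proof of the hypergraph Moore bound. \emph{SODA}, 2023.
\bibitem[KL18]{KL18} P. Kothari, R. Livni. Agnostic learning by refuting. \emph{ITCS}, 2018. arXiv:1709.03871.
\bibitem[KMOW17]{KMOW17} P. Kothari, R. Mori, R. O'Donnell, D. Witmer. Sum of squares lower bounds for refuting any CSP. \emph{STOC}, 2017.
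\bibitem[LT91]{LT91} M. Ledoux, M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem[MS08]{MS08} C. Mathieu, W. Schudy. Yet another algorithm for dense max cut: go greedy. \emph{SODA}, 2008.
\bibitem[NV26]{NV26} R. Nenadov, L. Verlinde. Positive semidefiniteness of random submatrices. arXiv:2611.25662.
\bibitem[PY91]{PY91} C. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. \emph{JCSS}, 1991.
\bibitem[Raz98]{Raz98} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 1998.
\bibitem[RRS17]{RRS17} P. Raghavendra, S. Rao, T. Schramm. Strongly refuting random CSPs below the spectral threshold. \emph{STOC}, 2017.
\bibitem[RSS12]{RSS12} A. Rakhlin, O. Shamir, K. Sridharan. Relax and randomize: from value to algorithms. \emph{NIPS}, 2012.
\bibitem[RTTV08]{RTTV08} O. Reingold, L. Trevisan, M. Tulsiani, S. Vadhan. Dense subsets of pseudorandom sets. \emph{FOCS}, 2008.
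\bibitem[SH26]{SH26} A. Schmidhuber, M. Hastings. The Kikuchi hierarchy is sharp for $k$XOR. arXiv:2607.29672.
\bibitem[Vad17]{Vad17} S. Vadhan. On learning vs.\ refutation. \emph{COLT}, 2017.
\bibitem[WEM19]{WEM19} A. Wein, A. El Alaoui, C. Moore. The Kikuchi hierarchy and tensor PCA. \emph{FOCS}, 2019.
\bibitem[Yar14]{Yar14} G. Yaroslavtsev. Going for speed: sublinear algorithms for dense $r$-CSPs. arXiv preprint, 2014.
\end{thebibliography}

\end{document}
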